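\documentclass[aip,cha,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Flux bias control of extreme multistability in SQUID oscillators: sharp scaling laws and global dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Superconducting QUantum Interference Device (SQUID) driven near its geometric resonance has a snake-like resonance curve with many coexisting states. Simulations have shown that a dc flux $\phi_{dc}$ of one quarter of a flux quantum can remove the snake. Here both effects are proved and quantified for the full equation of motion, at any fixed SQUID parameter $\beta_L$ and small loss coefficient $\gamma$. The largest number of coexisting stable period-one orbits is asymptotic to $C_1(\beta_L|\cos2\pi\phi_{dc}|/\gamma)^{2/3}$, except at quarter flux, where it is asymptotic to $C_2(\beta_L^2/\gamma)^{2/5}$. Both constants are found in closed form. The second exponent comes from a cancellation among all even harmonics, which the usual harmonic balance theory misses. The driving amplitude at which the snake disappears is also determined. Finally, for a near-resonant drive above an explicit amplitude, every trajectory is shown to converge to a period-one orbit. In that regime the bias alone switches the SQUID between a single globally attracting orbit and a number of attractors proportional to $\gamma^{-1/2}$.
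\end{abstract}
\keywords{multistability, bifurcations, Josephson junctions}
\maketitle

{\bf A superconducting ring with one Josephson junction can respond to the same microwave field in many different ways, even if its potential has a single well. This multistability allows SQUID metamaterials to be switched and to form spatial patterns. It has been described by simulations and by approximations which keep a few harmonics of the response. In this work we keep all harmonics and obtain, with proofs, the number of coexisting states of a low-loss device as a function of the constant magnetic flux through it. One quarter of a flux quantum turns out to be a singular bias. There the harmonics cancel each other's leading contribution to the nonlinearity, so that the number of states obeys a different power law, and a drive of moderate strength leaves only one of them.}

\section{Introduction}

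The rf SQUID is the building block of a class of tunable superconducting metamaterials. Its dynamic multistability has been observed and used for switching \cite{Jung}, and it underlies the chimera states found in SQUID arrays \cite{HLT16}. In the resistively and capacitively shunted junction model, the flux through the ring, in units of the flux quantum, obeys
\begin{equation}
\ddot\phi+\gamma\dot\phi+\phi+\beta\sin(2\pi\phi)=\phi_{dc}+\phi_{ac}\cos(\Omega\tau).
\end{equation}
The geometric resonance lies at $\Omega=1$. We write
\begin{gather*}
b=\beta_L=2\pi\beta,\qquad F=2\pi\phi_{ac}>0,\qquad \theta=2\pi\phi_{dc},\qquad c=\cos\theta,\\
\delta=1-\Omega^2,\qquad \eta=\gamma\Omega,\qquad z=\delta+i\eta .
\end{gather*}
In the variables $x=2\pi\phi-\theta$ and $t=\Omega\tau$ the model becomes
\begin{equation}\label{model}
\mathcal Lx+b\sin(\theta+x)=F\cos t,\qquad \mathcal Lx=\Omega^2x''+\eta x'+x .
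\end{equation}
The substitution $x(t)\to-x(t+\pi)$ reverses $\theta$, so we may take $0\le\theta\le\pi$. Quarter flux means $c=0$.

Hizanidis, Lazarides and Tsironis \cite{HLT18} computed the snake-like resonance curve for $\beta_L=0.86$ and $\gamma=0.024$. They found that its saddle-node bifurcations vanish at $\phi_{dc}=0.25$ if the drive is strong enough, and they located chaos at frequencies below about $0.7$. The analytical theory rests on a sinusoidal ansatz, which gives amplitude equations with Bessel functions. In this way Jung \emph{et al.} \cite{Jung} explained their measurements and noted that multistability is confined to a finite range of power. Kiselev \emph{et al.} \cite{Kiselev} studied the stability of the branches, and Zhang \emph{et al.} \cite{Zhang} and Zack \emph{et al.} \cite{Zack} included a constant offset in the ansatz. In the mathematical literature, reduction to the first harmonic and the stationary phase method have been applied to undamped boundary value problems with oscillating nonlinearities \cite{Schaaf,Shibata,Korman}, and we borrow both ideas. The leading term $2bcJ_1$ of our amplitude equation is thus known. To our knowledge, the term which replaces it at quarter flux, the counts of stable orbits, the threshold for the disappearance of the snake, and the global convergence result are new.

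Throughout, $b>0$ is fixed and need not be small. The frequency ranges over a fixed compact interval $\mathcal I\subset(2/3,2)$ with $1$ in its interior, and $\gamma$ is sufficiently small. A \emph{period-one orbit} is a $2\pi$-periodic solution of Eq.~(\ref{model}), and its \emph{amplitude} $a$ is that of its first harmonic. It is \emph{stable} if both Floquet multipliers lie strictly inside the unit circle. The number of stable period-one orbits is denoted by $n$. Constants $C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on quantities declared fixed. In particular they never depend on $\gamma$ or $\theta$, and in all limits the bias may vary with $\gamma$.

\section{Snake-like resonance curve at large amplitudes}\label{sec2}

In this Section we show that the upper part of the resonance curve is given exactly by one scalar equation.

\emph{There are $a_0$ and functions $X,Y$, holomorphic for ${\rm Re}\,a>a_0$, $|{\rm Im}\,a|<2$ and real for real $a$, such that the period-one orbits of amplitude $a>a_0$ correspond one-to-one to the real roots of
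\begin{equation}\label{amp}
H(a):=X(a)^2+Y(a)^2=F^2 .
\end{equation}
An orbit is stable if and only if $H'(a)>0$, and it is a saddle if $H'(a)<0$. Moreover,}
\begin{align}
X&=\delta a+2bcJ_1(a)+\frac{2b^2}{a}J_2(2a)+O\!\left(\frac{|c|+|z|}{|a|}+\frac{\ln|a|}{|a|^2}\right),\label{X}\\
Y&=\eta a+O(\eta|a|^{-2}).\label{Y}
\end{align}

\subsection{Elimination of the other harmonics}

For functions on $[0,2\pi]$ let $\|v\|$ be the $C^1$ norm, and put
\[
[u]=\max_t\Big|\int_0^tu\Big|,\qquad \mu(v)=|v(0)|+|v(\pi)| .
\]
Integration by parts bounds $[uv]$ by $C[u](\sup|v|+{\rm Var}\,v)$. For large $a$ in the half-strip we have
\begin{equation}\label{osc}
[ve^{\pm ia\cos t}]\le C\left(\frac{\mu(v)}{|a|^{1/2}}+\frac{\ln|a|}{|a|}\|v\|\right)\le\frac{C\|v\|}{|a|^{1/2}} .
\end{equation}
Indeed, the exponential is bounded and $|v|\le\mu(v)+C\|v\||\sin t|$, which settles the set where $|\sin t|\le|a|^{-1/2}$. On the remaining intervals we integrate by parts, using
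\[
e^{\pm ia\cos t}=\frac{(e^{\pm ia\cos t})'}{\mp ia\sin t},\qquad
\Big|\Big(\frac v{\sin t}\Big)'\Big|\le\frac{\mu(v)}{\sin^2t}+\frac{C\|v\|}{|\sin t|}.
\]
By periodicity and the product bound, the last estimate in (\ref{osc}) also holds with $\cos(t+\psi)$ in place of $\cos t$.

Let $K$ be the operator which removes the first harmonic of a periodic function and then inverts $\mathcal L$. It is convolution with
\[
G(t)=\frac1{2\pi}\sum_{j\ne\pm1}\frac{e^{ijt}}{1-j^2\Omega^2+ij\eta}.
\]
Write $K_0,G_0$ for the case $\Omega=1$, $\gamma=0$. The series shows that $G$ is continuous, $G=O(1)$ and $G-G_0=O(|z|)$. Since $\mathcal LG=-\pi^{-1}\cos t$ on $(0,2\pi)$, the same bounds hold there for the first two derivatives. Thus $G$ and $G'$ have bounded variation, and
\begin{equation}\label{K}
\|Ku\|\le C[u],\qquad \|(K-K_0)u\|\le C|z|[u].
\end{equation}

After a shift of time, a period-one orbit has the form $x=a\cos t+w$, where
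\begin{equation}\label{w}
w=-bK\sin(\theta+a\cos t+w).
\end{equation}
By (\ref{K}), all real solutions $w$ lie in a fixed ball of $C^1$. On the corresponding complex ball, (\ref{osc}) and (\ref{K}) show that the right side of (\ref{w}) has norm and Lipschitz constant $O(|a|^{-1/2})$. For large $a_0$ there is therefore a unique solution. It is holomorphic in $a$, real for real $a$, and $\|w\|=O(|a|^{-1/2})$. For this $w$,
\begin{equation}\label{res}
\mathcal Lx+b\sin(\theta+x)=X\cos t-Y\sin t,\qquad
X=\delta a+\frac b\pi\int_0^{2\pi}\sin(\theta+x)\cos t\,dt ,
\end{equation}
which defines $X$ and $Y$. A shift of time turns the forcing in (\ref{res}) into $F\cos t$ exactly when (\ref{amp}) holds, and the shift is unique modulo $2\pi$. This proves the correspondence. Multiplying (\ref{res}) by $x'$ and integrating gives $\pi aY=\eta(\pi a^2+\int w'^2)$, which proves (\ref{Y}).

\subsection{Cancellation at quarter flux}

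Write $X=\delta a+2bcJ_1(a)+R$, where
\[
R=\frac b\pi\int_0^{2\pi}\{\sin(\theta+a\cos t+w)-\sin(\theta+a\cos t)\}\cos t\,dt .
\]
Replacing $(\theta,\Omega,\gamma)$ by $(\pi/2,1,0)$ changes the contraction (\ref{w}), and hence its fixed point, by $O((|c|+|z|)|a|^{-1/2})$. By (\ref{osc}) it changes $R$ by $O((|c|+|z|)/|a|)$. It is thus enough to compute $R$ at these special values.

Let $u_0=\cos(a\cos t)$ and $w_1=-bK_0u_0$. The function $u_0$ has only even harmonics, and on such functions $K_0$ is convolution with
\begin{equation}\label{even}
\frac1{2\pi}\sum_{j\ {\rm even}}\frac{e^{ijt}}{1-j^2}=\frac{|\sin t|}4 .
\end{equation}
Direct integration gives $w_1(0)=w_1(\pi)=-b\sin a/a$. The correction is therefore unusually small at the turning points, which dominate the oscillatory integrals. Now
\[
w-w_1=-\frac b2K_0\sum_\pm e^{\pm ia\cos t}(e^{\pm iw}-1).
\]
The last bound in (\ref{osc}) gives $\|w-w_1\|=O(|a|^{-1})$, and so $\mu(w)=O(|a|^{-1})$. The first bound then improves this to $\|w-w_1\|=O(|a|^{-3/2}\ln|a|)$. Consequently $v_\pm=e^{\pm iw}-1\mp iw_1$ satisfies $\|v_\pm\|=O(|a|^{-1})$ and $\mu(v_\pm)=O(|a|^{-3/2}\ln|a|)$. Using (\ref{osc}) once more, we find that up to an error $O(|a|^{-2}\ln|a|)$,
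\[
R=\frac b\pi\int_0^{2\pi}w_1\,\partial_au_0\,dt
=-\frac{b^2}{2\pi}\frac d{da}\int_0^{2\pi}u_0K_0u_0\,dt
=-b^2\frac d{da}\sum_{j\ {\rm even}}\frac{J_j(a)^2}{1-j^2}.
\]
The sum follows from (\ref{even}) and Neumann's formula $\sum_jJ_j(a)^2e^{ijt}=J_0(2a\sin\frac t2)$ \cite{Watson}:
\begin{equation}\label{sum}
\sum_{j\ {\rm even}}\frac{J_j(a)^2}{1-j^2}
=\frac12\int_0^\pi J_0(2a\sin\tfrac t2)\sin t\,dt
=2\int_0^1J_0(2as)s\,ds=\frac{J_1(2a)}a .
\end{equation}
Its derivative is $-2J_2(2a)/a$, and (\ref{X}) is proved.

At this order, the ansatz of Refs.~\cite{Zhang,Zack} keeps only the term $j=0$ of (\ref{sum}). It gives $2b^2J_0J_1$, whose envelope decays like $a^{-1}$. The other even harmonics cancel this envelope, and the true decay is $a^{-3/2}$.

\subsection{Stability}

The variational equation is $\mathcal L\xi+q\xi=0$, where $q=b\cos(\theta+x)$ and $[q]=O(a^{-1/2})$. By Gronwall's inequality and variation of constants, the term $q\xi$ changes solutions with bounded data and bounded forcing by $O(a^{-1/2})$ in $C^1[0,2\pi]$.

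Represent a state by $\xi-i\xi'$ and regard $\mathbb C$ as a real plane. Under the forcing ${\rm Re}(ge^{it})$, a state $\zeta$ is mapped after one period to $M\zeta+Bg$, where $M$ is the monodromy matrix. Let $M_0,B_0$ be these matrices for $q=0$. The solutions ${\rm Re}(\zeta e^{it})$ give $(1-M_0)\zeta=B_0z\zeta$. Hence $\det B_0=\det(1-M_0)/|z|^2>0$ for $z\ne0$, while $\det B_0=\pi^2$ for $z=0$. At $\gamma=0$ we also have $\det(1+M_0)=2+2\cos(2\pi/\Omega)>0$ on $\mathcal I$. By compactness, $\det B$ and $\det(1+M)$ are positive for large $a$ and small $\gamma$.

Put $g=X+iY$. Differentiation of (\ref{res}) shows that $\partial_ax$ and $x'/a$ are periodic solutions of the variational equation with forcing amplitudes $g'(a)$ and $ig/a$. By Cauchy's estimate and $w''=O(1)$, their initial states are $1+O(a^{-1/2})$ and $i+O(a^{-1})$. Taking determinants in the two periodicity conditions yields
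\[
\big(1+O(a^{-1/2})\big)\det(1-M)=\frac{H'(a)}{2a}\det B .
\]
Since $0<\det M=e^{-2\pi\gamma/\Omega}<1$ and $\det(1+M)>0$, the orbit is stable exactly when $\det(1-M)>0$, and it is a saddle when $\det(1-M)<0$. This completes the proof.

\section{Number of coexisting states}\label{sec3}

Let $N$ be the maximum of $n$ over all $F>0$ and $\Omega\in\mathcal I$. It measures how multistable a given SQUID can be made at a given bias.

\emph{As $\gamma\to0$, uniformly in the bias,
\begin{equation}\label{order}
N\asymp(|c|/\gamma)^{2/3}+\gamma^{-2/5}.
\end{equation}
On the two sides of the crossover $|c|\asymp\gamma^{2/5}$,}
\begin{align}
N&\sim C_1\Big(\frac{b|c|}\gamma\Big)^{2/3},& C_1&=\sqrt3\Big(\frac4{\pi^4}\Big)^{1/3}\simeq0.598,&&\text{if }|c|\gamma^{-2/5}\to\infty,\label{N1}\\
N&\sim C_2\Big(\frac{b^2}\gamma\Big)^{2/5},& C_2&=\frac2\pi\sqrt{\frac53}\Big(\frac6\pi\Big)^{1/5}\simeq0.935,&&\text{if }|c|\gamma^{-2/5}\to0.\label{N2}
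\end{align}

\subsection{Counting the roots}

Stable orbits with amplitude below any fixed bound are bounded in number. To see this, note that $F\le|z|a+2b$, so their parameters and initial states lie in a fixed compact box. The fixed points of the analytic period map, together with their parameters, form a compact semianalytic subset of the box. By Gabrielov's theorem \cite{BM}, the fibers of a projection of such a set have a bounded number of connected components. Each stable orbit is an isolated fixed point and hence a component.

For large amplitudes, define
\begin{gather*}
\kappa_1=\sqrt{8/\pi}\,bc,\qquad \kappa_2=2b^2/\sqrt\pi,\qquad \epsilon(a)=|\kappa_1|a^{-1/2}+\kappa_2a^{-3/2},\\
P_a(s)=\kappa_1a^{-1/2}\cos(a+s-\tfrac{3\pi}4)+\kappa_2a^{-3/2}\cos(2a+2s-\tfrac{5\pi}4).
\end{gather*}
Let $a$ be real, and let $s$ range over the rectangle $|{\rm Re}\,s|\le7$, $|{\rm Im}\,s|\le1$. Equation (\ref{X}) and the large-argument form of the Bessel functions \cite{Watson} give
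\[
X(a+s)=\delta(a+s)+P_a(s)+O\big((\epsilon+|z|)a^{-1/3}\big).
\]
With $\Lambda=|z|^2a+|\delta|a\epsilon+\epsilon^2$, it follows that
\begin{equation}\label{local}
H(a+s)=|z|^2a^2+2|z|^2as+2\delta aP_a(s)+P_a(s)^2+O(\Lambda a^{-1/3}).
\end{equation}
By Cauchy's estimate this may be differentiated for real $|s|\le2\pi$. The same expansions show that every root of (\ref{amp}) satisfies
\begin{equation}\label{spread}
\big|a-F/|z|\big|\le C\big(1+\epsilon(a)/|z|\big).
\end{equation}

Divide the amplitude axis into \emph{cells} $[a,a+2\pi)$ with $a\in2\pi\mathbb Z$. If $a_0$ is large, the number of roots per cell is bounded. Otherwise there would be a sequence of parameters and cells along which both $a$ and the number of roots diverge. Since each of these cells contains a root, $(H(a+s)-F^2)/\Lambda$ is bounded on the rectangle. A subsequence converges to $c_0+c_1s+c_2P+c_3P^2$, where $P=\lim P_a/\epsilon$ is a nonconstant trigonometric polynomial and $(c_1,c_2,c_3)\ne0$. This limit is not constant, which contradicts Hurwitz's theorem.

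We obtain the following counting rule. Label the cells by $r=(a-\bar a)/\ell$, where $\ell\to\infty$ and $r$ ranges over a compact interval on which $a\to\infty$. Suppose that a positive multiple of $H(a+s)-F^2$ converges uniformly to a function $\Psi(r,s)$ of period $2\pi$ in $s$. Suppose also that, for almost every $r$, the real zeros of $\Psi(r,\cdot)$ are simple and $\Psi(r,0)\ne0$. Simple zeros persist, and half of them have positive slope. By dominated convergence, these cells contain
\begin{equation}\label{rule}
\frac\ell{4\pi}\int\#\{s\in[0,2\pi):\Psi(r,s)=0\}\,dr+o(\ell)
\end{equation}
stable orbits, and $o(\ell)$ roots with $H'=0$.

\subsection{Scaling with the loss coefficient}

Define $\ell$ by $\epsilon(\ell)=\gamma\ell$. It has the order of the right side of (\ref{order}). There are $O(\ell)$ cells below $\ell$, and by (\ref{spread}) the roots above $\ell$ occupy $O(\ell)$ cells. Hence $N\le C\ell$.

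For the lower bound take $\Omega=1$, and choose $F\in[\gamma\ell/4,\gamma\ell/3]$ so that $F^2$ is a regular value of $H$. For $\ell/10\le a\le\ell/5$, Eq.~(\ref{local}) reads $H(a+s)=\gamma^2a^2+P_a^2+o(\gamma^2\ell^2)$. The function $P_a$ has mean zero and mean square at least $\epsilon(a)^2/4\ge\gamma^2\ell^2/4$. So $H-F^2$ takes both signs in each cell, and any two consecutive cells contain a stable orbit. This proves (\ref{order}).

In case (\ref{N1}) we have $|c|\ell\to\infty$ and $\ell\sim(|\kappa_1|/\gamma)^{2/3}$, and we set $(p,m)=(1/2,1)$. In case (\ref{N2}) we have $|c|\ell\to0$ and $\ell\sim(\kappa_2/\gamma)^{2/5}$, and we set $(p,m)=(3/2,2)$. Take any sequence of drives, and pass to a subsequence on which $\delta/\gamma\to d$ and $F/(\gamma\ell)\to f$, allowing infinite limits.

For a large fixed $T$, the stable orbits with $a<\ell/T$ number at most $C(1+\ell/T)$. By (\ref{spread}), those with $a>T\ell$ number at most $C(1+\ell/\sqrt T)$. If $d$ or $f$ is infinite, (\ref{spread}) leaves only $o(\ell)$ roots in between, so $n=o(\ell)$. Otherwise we divide (\ref{local}) by $\gamma^2\ell^2$ and put $r=a/\ell$. Along a subsequence this gives
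\[
\Psi(r,s)=\{dr+r^{-p}\cos(ms-\varphi)\}^2+r^2-f^2
\]
with a constant phase $\varphi$. A multiple zero, or a zero at $s=0$, occurs only for isolated $r$. Applying (\ref{rule}) and letting $T\to\infty$, we get
\begin{equation}\label{lim}
\frac n\ell\to\frac m{2\pi}V(d,f),\qquad V(d,f)=\int_0^f\nu(r)\,dr .
\end{equation}
Here $\nu(r)$ counts how many of the two numbers $\pm\sqrt{f^2-r^2}$ lie at distance less than $r^{-p}$ from $dr$.

\subsection{The optimal drive}

Let $f_p$ be the minimum of the convex function $\Gamma(r)=(r^2+r^{-2p})^{1/2}$, so that
\[
f_{1/2}=2^{-1/3}\sqrt3>1.37,\qquad f_{3/2}=(3/2)^{1/5}\sqrt{5/3}>1.39 .
\]
We claim that $\max V=V(0,f_p)=2f_p$. The value at $(0,f_p)$ is immediate. Since $V\le2f$ and $V$ is even in $d$, it remains to consider $f>f_p$ and $d\ge0$.

Let $r_1<r_2$ be the roots of $\Gamma=f$. If $\nu(r)=2$, then $\Gamma(r)>f$. Thus the set $\{\nu=2\}$ has measure at most $e(f)=r_1+f-r_2$. The function $e$ is convex because $\Gamma$ is convex, and it is decreasing because $\Gamma'<1$. Also $e(f_p)=f_p$.

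If $\nu(r)\ge1$, then $|\chi(r)-d|<r^{-p-1}$, where $\chi=\sqrt{f^2-r^2}/r$. Note that $-\chi'=f^2/(r^2\sqrt{f^2-r^2})\ge2/r$. Two such points $r\ge1$ and $\tilde r\ge r+1$ would therefore give
\[
2\ln2\le2r\ln(1+1/r)\le r\{\chi(r)-\chi(\tilde r)\}<r^{-1/2}+\frac r{(r+1)^{3/2}}\le1+\frac2{3\sqrt3}.
\]
This is impossible, since the left side exceeds $1.386$ and the right side is below $1.385$. So the set $\{\nu\ge1\}$ has measure at most $\min(f,2)$. By convexity and monotonicity,
\[
V\le\min(f,2)+e(f)\le\max\{2f_p,\,2+e(2)\}.
\]
For $p=1/2$ we have $\Gamma<2$ at $r=0.3$ and $r=1.8$, so $e(2)<0.5$. For $p=3/2$ we have $\Gamma<2$ at $r=2/3$ and $r=1.9$, so $e(2)<0.77$. In both cases $2+e(2)<2f_p$, and the claim follows.

By (\ref{lim}), $N\sim mf_p\ell/\pi$, which is (\ref{N1}) and (\ref{N2}). The maximum is attained asymptotically at $\Omega=1$ and $F=f_p\gamma\ell$.

\section{Disappearance of the saddle-node bifurcations}\label{sec4}

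The optimal drive tends to zero with $\gamma$. We now turn to drives which do not, and to the disappearance of the snake reported in Ref.~\cite{HLT18}. The relevant threshold is
\begin{equation}\label{Fc}
F_c=\frac{16}{3\sqrt3\,\pi}\,\frac{b^2c^2}\gamma .
\end{equation}

\emph{Fix $\sigma>1$ and $F_0>0$. There is $F_1$, independent of $\gamma$ and $\theta$, such that the following hold for small $\gamma$.}
\begin{enumerate}
\item[(i)] \emph{If $F\ge\max(F_1,\sigma F_c)$, then for every $\Omega\in\mathcal I$ there is exactly one period-one orbit, and it is stable.}
\item[(ii)] \emph{If $F_0\le F\le F_c/\sigma$, then several period-one orbits coexist for some $\Omega\in\mathcal I$.}
\item[(iii)] \emph{For fixed $F$, $\max_\Omega n$ is bounded if $F_c$ is bounded, and $\max_\Omega n\sim\pi^{-1}\sqrt{F_c/F}$ if $F_c\to\infty$.}
\end{enumerate}
At quarter flux the snake is thus removed by a drive which does not depend on the losses. At any other fixed bias the required drive diverges like $1/\gamma$.

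For the proof, put
\begin{equation}\label{k}
A=\frac F{|z|},\qquad k_0=\frac{|\kappa_1|}{\sqrt{F|z|}},\qquad k=\frac{|\delta|}{|z|}k_0 .
\end{equation}
The maximum of $\eta\delta^2/|z|^3$ is $2/(3\sqrt3)$, attained at $\delta^2=2\eta^2$. Therefore
\begin{equation}\label{kmax}
k^2\le\frac{F_c}{\Omega F}\quad(\text{with equality at }\delta^2=2\eta^2),\qquad k_0^2\le C\frac{F_c}F .
\end{equation}
Suppose that $F$ is bounded below and $a\sim A\to\infty$. Then $\epsilon=o(|z|a)$ and $a^{-3/2}=o(|z|)$, and (\ref{local}) takes the form of Kepler's equation:
\begin{equation}\label{kepler}
\frac{H(a+s)-|z|^2a^2}{2|z|^2a}=s\pm k\cos(a+s-\tfrac{3\pi}4)+o(1+k_0).
\end{equation}
The sign is that of $\delta c$, and the formula may again be differentiated in $s$.

To prove (i), consider a sequence with $F\to\infty$ along which its conclusion fails. All orbits have large amplitude, since $F\le|z|a+2b$. The function $H$ starts below $F^2$ and tends to infinity. If every root had $H'>0$ there would be exactly one, so some root has $H'\le0$. By (\ref{spread}) it satisfies $a\sim A$, and (\ref{kepler}) gives $1\le k+o(1+k_0)$. Thus $k_0$ is bounded below, which forces $z\to0$ and $\Omega\to1$. Now (\ref{kmax}) gives $F\le(1+o(1))F_c$, as required.

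To prove (ii), take $\delta=(\sqrt2+o(1))\eta$. Then $A\to\infty$, $k\ge\sqrt\sigma+o(1)$ and $k_0\asymp k$. A relative change of $\delta$ of order $1/A$ moves $A$ by $2\pi$. We can therefore arrange that the right side of (\ref{kepler}) at $a=A$ is $s-k\sin s+o(k)$. For a small fixed $s_0>0$ this gives $H(A-s_0)>F^2>H(A+s_0)$. Since $H\to\infty$, there are at least two roots.

To prove (iii), note that by (\ref{spread}) the roots above some fixed amplitude satisfy $a\asymp A$, and then $|a-A|\le C(1+k_0)$. Hence $n\le C(1+k_0)$, which gives the first assertion. If $k_0\to\infty$, then $\Omega\to1$ and $k_0=O(\sqrt A)$, so (\ref{kepler}) applies to all these roots. Put $r=(a-A)/k_0$ and pass to a subsequence on which $k/k_0\to\varsigma$ and the sign is constant. The rule (\ref{rule}) holds with $\Psi=r\pm\varsigma\cos(s-3\pi/4)$, and it gives
\begin{equation}\label{count}
n=k/\pi+o(k_0).
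\end{equation}
Maximizing with the help of (\ref{kmax}) completes the proof.

\section{Attractors near the geometric resonance}\label{sec5}

A count of period-one orbits leaves room for subharmonic or chaotic attractors. We now exclude them for a sufficiently strong near-resonant drive.

\emph{Fix $d\ne0$ and $F>4b/\pi$, that is, $\phi_{ac}>4\beta/\pi$. Let $\Omega^2=1-d\gamma$. For small $\gamma$ and every bias, each solution of Eq.~(\ref{model}) converges to a period-one orbit. The parameter in (\ref{k}) is
\[
k=(1+o(1))\,\frac{|d|}{(1+d^2)^{3/4}}\,b|c|\sqrt{\frac8{\pi F\gamma}} .
\]
If $k$ stays below a constant less than $1$, as it does at quarter flux, a single stable orbit attracts all solutions. If $k\to\infty$, as it does at every other fixed bias, the number of attracting orbits is asymptotic to $k/\pi$.}

\subsection{An absorbing region}

Let $Z=(x-ix')e^{-it}$. Then $x={\rm Re}(Ze^{it})$ and
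\begin{equation}\label{Z}
\Omega^2Z'=-iUe^{-it},\qquad U=F\cos t-\delta x-\eta x'-b\sin(\theta+x).
\end{equation}
Let $\Pi$ be the period map, $Z_j=Z(2\pi j)$, $h=\sqrt\gamma$ and $Z_*=F/z$, so that $|Z_*|=A\asymp h^{-2}$. Subtracting the linear response ${\rm Re}(Z_*e^{it})$ and using variation of constants, we obtain
\begin{equation}\label{rec}
Z_{j+1}-Z_*=M_0(Z_j-Z_*)+R_j,\qquad |R_j|\le C[\sin(\theta+x)],
\end{equation}
where the bracket refers to the $j$th period. By (\ref{Z}), $M_0=1+i\pi z+O(\gamma^2)$, which has norm at most $1-3\gamma$. So eventually $|Z_j|\le C/\gamma$. From then on $U$ is bounded, $|Z_{j+1}-Z_j|\le C_0$, and $x={\rm Re}(Z_je^{it})+O(1)$ in $C^1$ over each period. By (\ref{osc}), $|R_j|\le C(1+|Z_j|)^{-1/2}$.

This bound is poor near the origin, but a trajectory cannot stay there. The reason is the balance of forces familiar from the Lazer--Leach condition \cite{LL}. If $|Z_j|\le2\rho/\gamma$, then
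\[
\Omega^2\,{\rm Im}(Z_{j+1}-Z_j)=-\int U\cos t\,dt\le-\pi F+4b+C(\rho+\gamma).
\]
For a small fixed $\rho>0$ the right side is below a negative constant.

Consider a block of $\lfloor\rho/(C_0\gamma)\rfloor$ consecutive iterates. Either all have $|Z_j|\ge\rho/\gamma$, or all have $|Z_j|\le2\rho/\gamma$. In the second case their imaginary parts are uniformly separated. In both cases the sum of $|R_j|$ over the block is $O(1/h)$. Over one block $M_0$ contracts by a fixed factor, so (\ref{rec}) shows that every trajectory eventually remains in a disk $|Z_j-Z_*|\le C/h$.

\subsection{The period map in the absorbing region}

On any disk $|Z-Z_*|=O(1/h)$ we have $\Pi(Z)-Z=O(h)$. As in Sec.~\ref{sec2}, a unit variation $\zeta$ of the initial state produces the variation $\xi={\rm Re}(\zeta e^{it})+O(h)$ in $C^1$. Introduce the area-preserving coordinates
\[
u=\frac{|Z|^2-A^2}{2A},\qquad v=A\arg(Z/Z_*).
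\]
Their differential is within $O(h)$ of a fixed rotation. Writing $\Pi(u,v)=(u+W_1,v+W_2)$, we see that $W$ and its first derivatives are $O(h)$.

Sharper information comes from the energy balance
\[
\Omega^2AW_1=\int_0^{2\pi}(F\cos t-\eta x')x'\,dt+\Big(b\cos(\theta+x)-\frac\delta2x^2\Big)\Big|_0^{2\pi}.
\]
We vary the initial state in the direction $\zeta=(\zeta_1+i\zeta_2)Z_*/A$. The variation of the boundary term is $O(h)$, because $x$ and $\xi$ change by $O(h)$ over a period and $|\delta|\,|x|$ is bounded. Since $F\cos t-2\eta x'={\rm Re}(\bar zZ_*e^{it})+O(h)$, the variation of the integral is
\[
\int_0^{2\pi}(F\cos t-2\eta x')\xi'\,dt=-\pi A(\eta\zeta_1+\delta\zeta_2)+O(h).
\]
With $\lambda=\pi\gamma=\pi h^2$, this gives the first row of
\begin{equation}\label{DW}
\frac{\partial(W_1,W_2)}{\partial(u,v)}=
\begin{pmatrix}-\lambda+O(h^3)&\ -\lambda d+O(h^3)\\ O(h)&\ -\lambda+O(h^3)\end{pmatrix}.
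\end{equation}
The last entry follows from the other three and $\det D\Pi=e^{-2\pi\gamma/\Omega}$.

\subsection{A Lyapunov function}

Enclose the absorbing disk in a rectangle $|u|\le C'/h$, $|v|\le C''/h$. There $W_1=W_1(0,0)-\lambda(u+dv)+O(h^2)$, with $W_1(0,0)=O(h)$. If $C''$ is large, $W_1$ has opposite signs on the top and bottom sides. Its zero set is then a graph $v=v_0(u)$ with $v_0'=-1/d+O(h)$. Put
\[
y=v-v_0(u),\qquad \omega(u)=W_2(u,v_0(u)),
\]
so that $\omega'=O(h)$. Let $\Delta$ denote the increment over one period along a trajectory in the disk. The mean value theorem and (\ref{DW}) give
\begin{equation}\label{inc}
\Delta u=-\lambda d\,(1+O(h))\,y,\qquad \Delta y=\omega-2\lambda(1+O(h))\,y .
\end{equation}

These equations describe a damped particle in discrete time. Following a standard device for damped oscillators, we add a cross term to its energy:
\[
E=\frac{y^2}2+Q(u)-\alpha y\omega(u),\qquad Q'(u)=\frac{\omega(u)}{\lambda d}.
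\]
Equations (\ref{inc}) and Taylor's formula yield
\begin{align*}
\Delta(y^2/2)&\le y\omega-2\lambda y^2+\omega^2+Ch\lambda y^2,\\
\Delta Q&=-y\omega+O(h|y\omega|+h\lambda y^2),\\
\Delta(y\omega)&=\omega^2+O(\lambda|y\omega|+h\lambda y^2).
\end{align*}
For $\alpha>0$ it follows, with $C$ independent of $\alpha$, that
\[
\Delta E\le-2\lambda y^2-(\alpha-1)\omega^2+C(h+\alpha\lambda)|y\omega|+C(1+\alpha)h\lambda y^2 .
\]
Choose $\alpha=C^2+2$, and take $\gamma$ so small that $\alpha\lambda\le h$ and $C(1+\alpha)h\le1/2$. Since $2Ch|y\omega|\le\lambda y^2/\pi+C^2\omega^2$, we arrive at
\begin{equation}
\Delta E\le-\lambda y^2-\omega^2 .
\end{equation}

The function $E$ is bounded on the rectangle, so $y$ and $\omega$ tend to zero along the trajectory. Hence $Z_{j+1}-Z_j\to0$, and every limit point is a fixed point of $\Pi$. All fixed points lie in the absorbing disk, so their amplitudes are $A+O(1/h)$. There are finitely many, because $H$ is analytic and not constant. The sequence $Z_j$ therefore converges to one of them.

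If $k$ stays below a constant less than $1$, then $k_0$ is bounded, and (\ref{kepler}) gives $H'>0$ on this whole range of amplitudes. The fixed point is then unique and stable. If $k\to\infty$, then $k_0\asymp k$, and (\ref{count}) gives $(1+o(1))k/\pi$ stable orbits. By the counting rule, all but $o(k)$ of the other orbits are saddles. This completes the proof.

\section{Conclusions}

The multistability of the SQUID around its geometric resonance has been derived from the full equation of motion, with sharp exponents and constants. The largest number of stable period-one states grows like $\gamma^{-2/3}$ at a generic bias and like $\gamma^{-2/5}$ at quarter flux. At a fixed driving amplitude it grows like $\gamma^{-1/2}$ in the first case and remains bounded in the second. For a large fixed drive, the snake is absent in a window of biases around $\phi_{dc}=1/4$ (modulo $1/2$) whose width is of order $\sqrt\gamma$. In the regime of Sec.~\ref{sec5}, period-one orbits are the only possible final states.

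For the device parameters of Ref.~\cite{HLT18}, the leading terms (\ref{N1}) and (\ref{N2}) equal about $6.5$ at zero bias and $3.7$ at quarter flux. At $\phi_{ac}=0.16$, the inequality $F>F_c$ gives $|\phi_{dc}-1/4|<0.029$. This is consistent with the folds found there at $\phi_{dc}=0.10$ and $0.36$, and with their absence at $0.25$. These figures only evaluate asymptotic formulas, since neither $F_1$ nor the required smallness of $\gamma$ has been computed. The counts of Secs.~\ref{sec3} and \ref{sec4} do not exclude additional attractors of other types outside the regime of Sec.~\ref{sec5}, and the low-frequency chaos of Ref.~\cite{HLT18} is not treated here. The dependence $F_c\propto\cos^2(2\pi\phi_{dc})/\gamma$ could be tested by measuring, as a function of the bias, the power at which the hysteresis of a single SQUID ends.

\end{document}
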